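\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathcal{W}_N}

\begin{document}

\begin{center}
{\LARGE\bf Completeness and limits of the Bethe ansatz\\[4mm] on many-particle quantum graphs}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine when contact interactions on a compact quantum graph are solved by the Bethe ansatz. For any number of particles and couplings of either sign, we show that the Yang--Baxter and reflection equations are necessary and sufficient for completeness. For repulsive couplings we obtain a secular equation giving every eigenvalue with its multiplicity. We classify the graphs on which the interactions of Bolte and Garforth are solvable, and show that their secular equations for general graphs are incorrect. For standard vertex conditions we prove that a solvable contact potential exists exactly when the edge lengths are commensurate, and for three or more particles we find all such potentials.
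\end{abstract}

\section{Introduction}

This paper asks which interacting many-particle quantum graphs are exactly solvable, and what their spectra are. For one particle the eigenvalues are the zeros of a finite determinant, as Kottos and Smilansky observed \cite{KS97}; see \cite{BeK13} for the general theory. Self-adjoint models of several particles with contact interactions were constructed by Bolte and Kerner \cite{BK13} and are surveyed in \cite{BK18}. In these models a finite secular equation can be expected only when the eigenfunctions are finite sums of plane waves.

Such eigenfunctions were found on the circle by Lieb and Liniger \cite{LL63} and Yang \cite{Yan67}, and on the interval by Gaudin \cite{Gau71}. The consistency conditions behind them go back to McGuire \cite{McG64}, Yang and Cherednik \cite{Che84}; for a recent discussion in the plane see \cite{QGY26}. Gutkin and Sutherland \cite{GS79} extended the method to affine root systems, and Emsiz, Opdam and Stokman \cite{EOS09} derived Bethe equations for vector-valued versions. On graphs, Caudrelier and Cramp\'e \cite{CC07} accommodated one vertex of degree two by means of a non-local interaction. Bolte and Garforth defined such $\tilde\delta$-interactions on general compact graphs. Their main theorem \cite[Theorem 5.1]{BG17a}, extended to $N$ particles in \cite{BG17b}, states that the non-zero eigenvalues are given by the simultaneous zeros of certain determinants.

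Whether the ansatz yields all eigenfunctions is a separate question, which \cite{BG17a,BG17b} do not address. Dorlas \cite{Dor93} proved completeness for repulsive bosons on a circle by continuation from zero coupling. Emsiz \cite{Ems10} and van Diejen and Emsiz \cite{DE17} treated repulsive scalar problems on Weyl alcoves. On the line, where attractive couplings are also understood, the main tool is a contour integral representation, see Heckman and Opdam \cite{HO97}, Tracy and Widom \cite{TW08} and Prolhac and Spohn \cite{PS11}. Graphs lead to matrix boundary conditions in finite volume, for which we know of no earlier completeness theorem.

We prove one by summing such contour integrals over an affine Weyl group. It holds for couplings of either sign and has a converse (Theorem \ref{thm:complete}). In the repulsive case it gives a secular equation without exceptional values (Theorem \ref{thm:secular}). We then determine the exact range of solvability of the $\tilde\delta$-model for arbitrary local vertex conditions (Theorem \ref{thm:class}). For $N\geq3$ it consists of the equilateral stars. For $N=2$ and irreducible vertex conditions there is one further graph, the equilateral four-cycle. The theorem of \cite{BG17a} is false as stated, and we exhibit both missing and spurious eigenvalues. There is, however, a different interaction which is solvable on every standard graph with commensurate edge lengths. No contact potential is solvable on any other standard graph, and for $N\geq 3$ ours are the only solvable ones (Theorem \ref{thm:pot}).

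Section \ref{sec:one} fixes the one-particle notation. In Section \ref{sec:many} we define the interactions and rewrite them as boundary problems on a simplex, which we solve in Section \ref{sec:simplex}. Equilateral stars are treated in Section \ref{sec:star} and general graphs in Section \ref{sec:general}. Section \ref{sec:pot} is devoted to contact potentials.

\section{One-particle quantum graphs}\label{sec:one}

Let $\Gamma$ be a compact connected metric graph with edges $m$ of lengths $l_m$. For $p\in\Gamma$ let $E_p$ be the set of directions leaving $p$. The limits and outgoing derivatives of a function at $p$ form vectors $\psi(p),\psi'(p)\in\C^{E_p}$. Every local self-adjoint vertex condition can be written as
\begin{equation}
P_p\psi(p)=0,\qquad P_p^\perp\psi'(p)=\Lambda_p\psi(p),
\end{equation}
with an orthogonal projection $P_p$ and a Hermitian map $\Lambda_p$ on $\ker P_p$ \cite[Section 1.4]{BeK13}. The scattering matrix is
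\begin{equation}\label{eq:S}
S_p(k)=-P_p+P_p^\perp\,\frac{k-i\Lambda_p}{k+i\Lambda_p}.
\end{equation}
Its values commute with one another, are unitary for real $k$, and satisfy $S_p(k)S_p(-k)=I$. Standard (Kirchhoff) conditions give $(S_p)_{ab}=2/|E_p|-\delta_{ab}$. Interior points of edges are regarded as carrying standard conditions.

\begin{defn}
A \emph{junction} at $p$ is a class of the equivalence relation on $E_p$ generated by $(S_p)_{ab}\not\equiv0$. A vertex is \emph{irreducible} if it has only one junction. A junction is \emph{transparent} if it has two elements and the diagonal entries of $S_p$ vanish identically on it.
\end{defn}

On a transparent junction the two eigenvalues of \eqref{eq:S} add up to zero, so they are the constants $\pm1$. Thus $S_p$ is independent of $k$ there, and the condition is standard up to a magnetic phase.

\section{Many-particle quantum graphs with contact interactions}\label{sec:many}

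\subsection{Self-adjoint realisation}

Let $N\geq2$, and impose the vertex conditions in each variable on $\Gamma^N$. Our pair interactions are symmetric and are supported on a finite union $\Sigma\subset\Gamma\times\Gamma$ of segments of slope $\pm1$. We cut $\Gamma^N$ along the sets $(x_i,x_j)\in\Sigma$. On each side of a cut, $\partial_\nu=\pm\partial_i\pm\partial_j$ denotes the derivative normal to the cut and pointing away from it.

A \emph{contact potential} $W$ is a finite sum of terms $2\alpha\,\delta(x\pm y-c)$, each restricted to a segment and having its own real strength $\alpha$. Here $\Psi$ is continuous across the cut, and the two values of $\partial_\nu\Psi$ add up to $2\alpha\Psi$.

For the \emph{$\tilde\delta$-interaction} of \cite{BG17a,BG17b} we take $\Gamma$ to be simple, so that two distinct edges share at most one vertex. For each vertex $o$ and edges $m,n$ at $o$, possibly equal, $\Sigma$ contains the pairs $(x,y)\in m\times n$ at a common distance $t\leq\min(l_m,l_n)$ from $o$. The boundary conditions couple each side of a cut to its image under the exchange of particles $i$ and $j$. They state that, on each side, the part of $\Psi$ that is odd under this exchange vanishes and the even part obeys $\partial_\nu\Psi=\alpha\Psi$.

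In both cases the Hamiltonian is defined by its quadratic form. This is the Dirichlet integral plus the boundary terms from Green's formula, on the piecewise $H^1$ functions that obey the conditions without derivatives. By the trace inequality the form is closed and bounded below, and the resolvent is compact.

\begin{defn}
A \emph{Bethe function} is a function which, on each piece of the cut configuration space, is a finite sum of polynomials times exponentials. A model is \emph{solvable} if its Bethe eigenfunctions span a dense subspace.
\end{defn}

This generous definition strengthens our negative results. Symmetrisation preserves Bethe eigenfunctions. We therefore prove solvability for distinguishable particles and disprove it for bosons.

\subsection{Height representation}

A \emph{height function} is a continuous map $h:\Gamma\to[0,\ell]$ of slope $\pm1$ which turns only at the values $0$ and $\ell$ and takes one of these values at each vertex. One exists exactly when the edge lengths are commensurate: if all $l_m\in2\ell\Z$, take $h(x)=\dist(x,2\ell\Z)$ on each edge. It divides $\Gamma$ into $n$ cells of length $\ell$.

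Let $\psi_{\pi,a}(x)$ be the value of $\Psi$ when particle $\pi(i)$ is in cell $a_i$ at height $x_i$, where $\pi\in S_N$. This identifies $L^2(\Gamma^N)$ with $L^2(\Omega;V)$, where
\begin{equation}
\Omega=\{0<x_1<\dots<x_N<\ell\},\qquad V=\C^{S_N}\otimes(\C^n)^{\otimes N}.
\end{equation}
The walls $F_0,\dots,F_N$ of $\Omega$ are $x_1=0$, $x_i=x_{i+1}$ and $x_N=\ell$. Their inward normals are $\nu_0=e_1$, $\nu_i=e_{i+1}-e_i$ and $\nu_N=-e_N$. Suppose that $\Sigma$ is a union of cell diagonals $h(x)=h(y)$. Then the Hamiltonian becomes the Laplacian on $\Omega$ with conditions
\begin{equation}\label{eq:wall}
P_i\psi=0,\qquad P_i^\perp(\nu_i\cdot\nabla)\psi=\Lambda_i\psi\qquad\text{on }F_i.
\end{equation}
We encode them in matrices $Y_i(u)$, defined from $P_i,\Lambda_i$ as in \eqref{eq:S}.

The matrix $Y_0$ is the direct sum of the $S_p$ with $h(p)=0$, acting on the label $a_1$. Likewise $Y_N$ is formed from the points of height $\ell$ and acts on $a_N$. For $0<i<N$, let $\tau_i$ interchange $\pi(i)$ and $\pi(i+1)$, and let $T_i$ interchange $a_i$ and $a_{i+1}$. According to the interaction between the cells $a_i$ and $a_{i+1}$,
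\begin{equation}\label{eq:Y}
Y_i(u)=\tau_iT_i\ \ (\text{none}),\qquad
\frac{u\,\tau_iT_i-i\alpha}{u+i\alpha}\ \ (\text{potential}),\qquad
\frac{u\,\tau_i-i\alpha}{u+i\alpha}\ \ (\tilde\delta).
\end{equation}
Bosons and fermions correspond to $\tau_i=1$ and $\tau_i=-1$. We write $s(u)=(u-i\alpha)/(u+i\alpha)$.

\subsection{Local representation}\label{sec:local}

The same description is available locally for arbitrary edge lengths. Consider two bosons near points $p,q\in\Gamma$. Record their distances $x_1<x_2$ from these points and the corresponding directions $a,b$. The wave function becomes a function on the wedge between $F_0$ and $F_1$. Its values lie in the span $V_{pq}$ of the tensors $a\otimes b$ with one direction from $E_p$ and the other from $E_q$. The wall $x_1=0$ carries $K(u)=S(u)\otimes I$, where $S=S_p\oplus S_q$, or $S=S_p$ if $p=q$. The wall $x_1=x_2$ carries the matrix $Y(u)$ given by \eqref{eq:Y} with $\tau=1$.

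Similarly, consider three bosons near interior points, where each pair interacts only when its two displacements are equal. Ordering the displacements gives a function on the wedge between $F_1$ and $F_2$, with values in the span of the orderings of the three points. In both situations any further particles are placed near generic interior points, where they interact with nothing.

\section{Exactly solvable boundary problems on a simplex}\label{sec:simplex}

In this section $V$ is any finite-dimensional Hilbert space, and $H$ is the Laplacian on $L^2(\Omega;V)$ with any conditions \eqref{eq:wall}. We put $D=-i\nabla$.

\subsection{Consistency relations}

The reflections $r_i$ in the walls generate the affine Weyl group $\W\ltimes(2\ell\Z)^N$, where $\W$ is the group of signed permutations. We use standard facts about such groups from \cite{Hum90}. Let $\bar w$ be the linear part of $w$ and $|w|$ its length. The roots are the vectors $\pm e_j$ and $\pm e_j\pm e_m$. To a word $w=r_{i_1}\cdots r_{i_n}$ we attach
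\begin{equation}\label{eq:C}
C_w(k)=Y_{i_1}(\beta_1\cdot k)\cdots Y_{i_n}(\beta_n\cdot k),\qquad
\beta_j=\bar r_{i_1}\cdots\bar r_{i_{j-1}}\nu_{i_j}.
\end{equation}
The two sides of each braid relation give the same product exactly when
\begin{gather}
Y_i(u)Y_j(v)=Y_j(v)Y_i(u),\qquad |i-j|\geq2,\label{eq:C1}\\
Y_i(u)Y_{i+1}(u+v)Y_i(v)=Y_{i+1}(v)Y_i(u+v)Y_{i+1}(u),\qquad 1\leq i\leq N-2,\label{eq:C2}\\
K(u)Y(u+v)K(v)Y(v-u)=Y(v-u)K(v)Y(u+v)K(u),\label{eq:C3}
\end{gather}
the last for $(K,Y)=(Y_0,Y_1)$ and $(Y_N,Y_{N-1})$. Since $Y_i(u)Y_i(-u)=I$, these relations imply that $C_w$ depends only on $w$, and that
\begin{equation}\label{eq:cocycle}
C_{ww'}(k)=C_w(k)\,C_{w'}(\bar w^{-1}k).
\end{equation}

We first show that the relations are necessary. Let $\psi$ be an exponential polynomial with $-\Delta\psi=E\psi$ which obeys \eqref{eq:wall} on an open part of $F_i$. Then $\chi=P_i\psi+P_i^\perp(\nu_i\cdot\nabla-\Lambda_i)\psi$ vanishes on the whole hyperplane. So $\chi+\chi\circ r_i$ is an analytic solution with zero Cauchy data, and is zero. On the range of $P_i$ this says $\psi=-\psi\circ r_i$. On an eigenspace of $\Lambda_i$ with eigenvalue $\lambda$ it says
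\[
(\nu_i\cdot D+i\lambda)\psi=(\nu_i\cdot D-i\lambda)(\psi\circ r_i).
\]
For $\lambda=0$ this integrates to $\psi=\psi\circ r_i$. If $d_i$ is the least common denominator of $Y_i$, we have shown that
\begin{equation}\label{eq:reflect}
d_i(\nu_i\cdot D)\,\psi=(d_iY_i)(\nu_i\cdot D)\,(\psi\circ r_i).
\end{equation}

Suppose that $\psi$ obeys the conditions of two walls, and let $w$ be the common value of the two sides of their braid relation. Iterating \eqref{eq:reflect} along both words and subtracting gives $Q(D)(\psi\circ w^{-1})=0$. Here $Q$ is the difference of the two products \eqref{eq:C}, multiplied by their denominators. Hence $Q(\bar wD)\psi=0$, and this operator depends on neither $\psi$ nor $E$. If $Q\neq0$, every Bethe eigenfunction is therefore orthogonal to $Q(\bar wD)^*f$ for all test functions $f$ supported in a small ball between the walls. These functions span an infinite-dimensional space. The argument is local, so it proves the following.

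\begin{lemma}\label{lem:obstruction}
Suppose that near some configuration a model is described by a vector-valued function on the wedge between two walls, with conditions \eqref{eq:wall}. If the corresponding relation among \eqref{eq:C1}--\eqref{eq:C3} fails, then the closed span of the Bethe eigenfunctions has infinite codimension.
\end{lemma}

\subsection{Completeness}

Assume now \eqref{eq:C1}--\eqref{eq:C3}. We construct the heat kernel of $H$ by the method of images.

For a reduced word, the $\beta_j$ in \eqref{eq:C} are the normals of the hyperplanes separating $w\Omega$ from $\Omega$, oriented towards $\Omega$. For $x,y\in\overline\Omega$ and $\xi=x-wy$ we thus have $\beta_j\cdot\xi\geq0$, strictly so for interior points, and $|w|\leq c(1+|\xi|)$. Put $M=1+2\max_i\|\Lambda_i\|$ and
\[
\mathcal T_w=\{\eta\in\R^N:\ \beta_j\cdot\eta\geq M\text{ for all }j\}.
\]
On $\R^N+i\mathcal T_w$ the matrix $C_w$ is holomorphic and $\|C_w\|\leq3^{|w|}$. All $\beta_j$ are positive on one Weyl chamber. Hence $\mathcal T_w$ contains a signed permutation $\rho_w$ of $M(1,2,\dots,N)$. Define
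\begin{equation}\label{eq:heat}
G=\sum_wG_w,\qquad
G_w(t,x,y)=\frac1{(2\pi)^N}\int_{\R^N+i\eta}C_w(k)\,e^{ik\cdot(x-wy)-tk\cdot k}\,dk,\quad\eta\in\mathcal T_w.
\end{equation}
As $\mathcal T_w$ is convex, Cauchy's theorem shows that $G_w$ does not depend on $\eta$.

Choose $\eta=\xi/2t+\rho_w$. The exponential then has modulus
\[
\exp\bigl(-t|\mathrm{Re}\,k|^2+t|\rho_w|^2-|\xi|^2/4t\bigr).
\]
For bounded $t>0$, each derivative of $G_w$ is consequently bounded by
\begin{equation}\label{eq:bound}
c\,3^{|w|}\,(1+|\xi|+1/t)^{c}\,e^{-|\xi|^2/4t},
\end{equation}
with $c$ independent of $w$. So the series converges with all derivatives. Its sum is smooth on $(0,\infty)\times\overline\Omega\times\overline\Omega$ and solves the heat equation.

To check the condition on $F_i$, pair $w$ with $r_iw$, where $|r_iw|>|w|$. If $\eta\in\mathcal T_{r_iw}$, then $\bar r_i\eta\in\mathcal T_w$. Substituting $k\mapsto\bar r_ik$ in $G_w$ and using \eqref{eq:cocycle}, we find
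\[
G_w+G_{r_iw}=\frac1{(2\pi)^N}\int_{\R^N+i\eta}\Bigl[Y_i(\nu_i\cdot k)e^{ik\cdot x}+e^{ik\cdot r_ix}\Bigr]C_w(\bar r_ik)\,e^{-ik\cdot r_iwy-tk\cdot k}\,dk.
\]
The bracket satisfies \eqref{eq:wall} by the definition of $Y_i$. For a $\W$-invariant polynomial $q$, the same calculation with a factor $q(k)$ shows that $q(D_x)G$ satisfies \eqref{eq:wall} as well.

Let $f\in C_c^\infty(\Omega;V)$ and $\phi(t)=\int G(t,\cdot,y)f(y)\,dy$. For $w\neq1$ and $y$ in the support of $f$, the distance $|\xi|$ is bounded away from zero. By \eqref{eq:bound} these terms and their derivatives contribute nothing as $t\to0$, while $G_1$ is the free heat kernel. Thus $q(D)\phi(t)$ lies in the domain of $H$, solves the heat equation, and tends to $q(D)f$. By uniqueness, $G$ is the kernel of $e^{-tH}$ and
\begin{equation}\label{eq:commute}
q(D)e^{-tH}f=e^{-tH}q(D)f.
\end{equation}

It follows that every eigenfunction is smooth on $\overline\Omega$. Applying $q(D)$ to it preserves \eqref{eq:wall}, so $q(D)$ maps each eigenspace to itself. For real $q$ and test functions $f,g$, integration by parts and \eqref{eq:commute} give
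\[
\langle q(D)e^{-tH}f,g\rangle=\langle f,e^{-tH}q(D)g\rangle=\langle f,q(D)e^{-tH}g\rangle.
\]
The bounded operator $q(D)e^{-tH}$ is therefore symmetric, and the $q(D)$ act on each eigenspace as commuting Hermitian matrices.

A joint eigenfunction satisfies $q(D)\psi=q(k)\psi$ for all invariant $q$, with \emph{momenta} $k\in\C^N$ that are unique up to $\W$. Using the elementary symmetric polynomials in the $k_m^2$, we get $\prod_m(D_j^2-k_m^2)\psi=0$ for every $j$. So $\psi$ is an exponential polynomial. Its exponents lie in the orbit of $k$, because invariants separate orbits:
\begin{equation}\label{eq:ansatz}
\psi(x)=\sum_{\kappa\in\W k}\mathcal A^\kappa(x)\,e^{i\kappa\cdot x}.
\end{equation}
Together with Lemma \ref{lem:obstruction}, this establishes our first result.

\begin{theorem}\label{thm:complete}
If \eqref{eq:C1}--\eqref{eq:C3} hold, then $H$ has an orthonormal basis of eigenfunctions \eqref{eq:ansatz}, with eigenvalues $k_1^2+\dots+k_N^2$. The $\mathcal A^\kappa$ are polynomials of degree less than $2N$ in each variable, and they are constant when the $k_j^2$ are distinct and non-zero. If one of the relations fails, the closed span of the Bethe eigenfunctions has infinite codimension.
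\end{theorem}

\subsection{Spectra}

We continue to assume the consistency relations. Let $m(k)$ be the dimension of the joint eigenspace with momenta $k$. The matrices $\widehat C_w(k)=e^{-ik\cdot w(0)}C_w(k)$ again satisfy \eqref{eq:cocycle}. For $\zeta\in\Z^N$ let $Z_\zeta=\widehat C_w$, where $w$ is the translation by $-2\ell\zeta$. Then $Z_\zeta Z_{\zeta'}=Z_{\zeta+\zeta'}$, and
\begin{equation}\label{eq:Zzeta}
Z_\zeta(k)=e^{2i\ell\zeta\cdot k}\,Y_{i_1}(\beta_1\cdot k)\cdots Y_{i_n}(\beta_n\cdot k)\qquad\text{with all }\beta_j\cdot\zeta>0.
\end{equation}
Write $Z_j=Z_{e_j}$, and let $k'$ be $k$ with the entry $k_j$ deleted. Explicitly,
\begin{equation}\label{eq:Zj}
\begin{split}
Z_j(k)={}&e^{2i\ell k_j}\,Y_{j-1}(k_j-k'_{j-1})\cdots Y_1(k_j-k'_1)\,Y_0(k_j)\\
&\times Y_1(k_j+k'_1)\cdots Y_{N-1}(k_j+k'_{N-1})\,Y_N(k_j)\\
&\times Y_{N-1}(k_j-k'_{N-1})\cdots Y_j(k_j-k'_j).
\end{split}
\end{equation}

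\paragraph{Constant amplitudes.}
Suppose that no root $\beta$ makes $\beta\cdot k$ a pole of any $Y_i$. This always holds for real $k$. On $F_i$ only the exponents $\kappa$ and $\bar r_i\kappa$ have the same tangential part. So for constant amplitudes \eqref{eq:wall} is equivalent to
\[
\mathcal A^\kappa=\widehat C_{r_i}(\kappa)\,\mathcal A^{\bar r_i\kappa}\qquad\text{for all }\kappa.
\]
This includes the case $\nu_i\cdot\kappa=0$, since $Y_i(0)$ is $1$ on $\ker P_i\cap\ker\Lambda_i$ and $-1$ on its orthogonal complement. By \eqref{eq:cocycle}, the solutions correspond bijectively to the vectors $\mathcal A^k$ fixed by all $\widehat C_w(k)$ with $\bar wk=k$. These $w$ form the group generated by the translations and the stabiliser of $k$ in $\W$. For $0\leq k_1\leq\dots\leq k_N$, the stabiliser is generated by the $r_i$ with $i<N$ and $\nu_i\cdot k=0$.

\paragraph{Reality of the momenta.}
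Assume from now on that all $\Lambda_i\geq0$. Let $\psi_\kappa$ be a term of \eqref{eq:ansatz}. Since $D-\kappa$ acts nilpotently on it, any function of $D$ holomorphic at $\kappa$ can be applied to it. Iterating \eqref{eq:reflect} gives
\begin{equation}\label{eq:ZD}
Z_\zeta(D)\psi_\kappa=\psi_\kappa
\end{equation}
whenever no factor in \eqref{eq:Zzeta} has a pole at $\kappa$.

Suppose that $\kappa$ is not real. Choose $j$ with $|\mathrm{Im}\,\kappa_j|$ maximal, and $\zeta=\pm e_j$ with $\mathrm{Im}\,\zeta\cdot\kappa>0$. Then $\mathrm{Im}\,\beta\cdot\kappa\geq0$ for every root in \eqref{eq:Zzeta}. The $Y_i$ are holomorphic contractions on the closed upper half-plane, so $\|Z_\zeta(\kappa)\|<1$. But by \eqref{eq:ZD} the top-degree coefficients of $\mathcal A^\kappa$ are fixed by $Z_\zeta(\kappa)$. Hence $\psi_\kappa=0$.

\paragraph{Absence of polynomial factors.}
Let $\kappa$ be real, and suppose that $\mathcal A^\kappa$ is not constant. Equation \eqref{eq:ZD} is preserved by differentiating the polynomial. It therefore has a solution with amplitude $b+i\sum_mx_mb_m$, where the $b_m$ are not all zero. Let $\mathcal F$ be the common fixed space of the unitary matrices $Z_j(\kappa)$, and $\Pi$ the orthogonal projection onto it. Then \eqref{eq:ZD} gives $b_m\in\mathcal F$ and $(Z_j-I)b+\sum_m(\partial_mZ_j)b_m=0$ at $\kappa$. Applying $\Pi$, we obtain
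\begin{equation}\label{eq:g}
\sum_mg_{jm}b_m=0\quad\text{for all }j,\qquad g_{jm}=-i\,\Pi\,\partial_mZ_j(\kappa)\,\Pi.
\end{equation}
Each $g_{jm}$ is Hermitian by unitarity. We show that \eqref{eq:g} has only the zero solution, using two properties of $g_j(\xi)=\sum_m\xi_mg_{jm}$ for $\xi\in\C^N$.

First, $g_1(\xi),\dots,g_N(\xi)$ commute. Indeed, let $\Pi(k)$ be the Riesz projection of $\sum_jZ_j(k)$ for its eigenvalues near $N$, so that $\Pi(\kappa)=\Pi$. At $k=\kappa+\epsilon\xi$ the matrices $\epsilon^{-1}\Pi(k)(Z_j(k)-I)\Pi(k)$ commute, and they tend to $ig_j(\xi)$ as $\epsilon\to0$.

Second, for real $u$ we have $-iY_i(u)^{-1}Y_i'(u)\geq0$, its eigenvalues being $0$ or $2\lambda/(u^2+\lambda^2)$. Differentiating \eqref{eq:Zzeta} in the direction $\zeta$ therefore gives
\[
\sum_j\zeta_jg_j(\zeta)\geq2\ell|\zeta|^2\quad\text{on }\mathcal F.
\]
This holds for integer $\zeta$, and so for all real $\zeta$. For complex $\xi\neq0$, take $\zeta$ to be a non-zero real or imaginary part of $\xi$. Then $\sum_j\zeta_jg_j(\xi)$ has a definite real or imaginary part, and is invertible.

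Now regard the $g_j$ as commuting endomorphisms of degree one of the graded module $\mathcal M=\C[\xi]\otimes\mathcal F$. By the second property, $\mathcal M/\sum_jg_j\mathcal M$ is supported at $\xi=0$ and so is finite-dimensional. Over $\C[\xi,g]$ the module $\mathcal M$ is Cohen--Macaulay of dimension $N$, because it is free over $\C[\xi]$. A homogeneous system of parameters of such a module is a regular sequence \cite[Theorem 2.1.2]{BH93}. Applied to $g_1,\dots,g_N$, this shows that the quotient has Hilbert series $(1-z)^N\dim\mathcal F/(1-z)^N=\dim\mathcal F$. It thus vanishes in degree one, which means that $(a_j)_j\mapsto(\sum_jg_{jm}a_j)_m$ maps $\mathcal F^N$ onto $\mathcal F^N$. The adjoint map is the one in \eqref{eq:g}, and it is injective. This contradiction completes the proof of the following theorem.

\begin{theorem}\label{thm:secular}
Assume \eqref{eq:C1}--\eqref{eq:C3}. The multiplicity of an eigenvalue $E$ is the sum of $m(k)$ over the orbits with $k\cdot k=E$.
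\begin{enumerate}
\item If the $k_j^2$ are distinct and non-zero and no $\beta\cdot k$ is a pole of any $Y_i$, then $m(k)=\dim\bigcap_j\ker(I-Z_j(k))$.
\item If all $\Lambda_i\geq0$, then all momenta are real and all amplitudes are constant. For every $k$ with $0\leq k_1\leq\dots\leq k_N$ we have $m(k)=\dim\ker\mathcal S(k)$, where
\begin{equation}\label{eq:secular}
\mathcal S(k)=\sum_{j=1}^N(I-Z_j(k))^*(I-Z_j(k))+\sum_{i<N,\ \nu_i\cdot k=0}(I-Y_i(0)).
\end{equation}
The spectrum is thus given exactly by the secular equation $\det\mathcal S(k)=0$.
\end{enumerate}
\end{theorem}

For attractive couplings we do not exclude polynomial factors at the momenta left out of the first part. There $m(k)$ is still found by finite linear algebra, on inserting \eqref{eq:ansatz} into the joint eigenvalue equations and \eqref{eq:wall}.

\section{Exactly solvable equilateral stars}\label{sec:star}

Let $\Gamma$ be a star with $d\geq1$ edges of length $\ell$ and arbitrary conditions at all vertices. The distance $h$ from the centre is a height function, and the $\tilde\delta$-interaction is supported on all of $\{h(x)=h(y)\}$. So $Y_1,\dots,Y_{N-1}$ are given by the last expression in \eqref{eq:Y}. They act on $\C^{S_N}$ alone and satisfy \eqref{eq:C2} by Yang's identity \cite{Yan67}. The matrices $Y_0$ and $Y_N$ act on two different labels. As each $Y_i$ commutes with itself at different arguments, \eqref{eq:C1} and \eqref{eq:C3} hold too.

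Let $\mu_a(k)$ be the eigenvalues of the central scattering matrix, whose eigenvectors do not depend on $k$. Let $\mu'_b(k)$ be the reflection coefficients at the outer vertices. Diagonalising $Y_0$ and $Y_N$ decouples the problem, and Theorems \ref{thm:complete} and \ref{thm:secular} give the following.

\begin{theorem}\label{thm:star}
On an equilateral star the $\tilde\delta$-model is solvable for all $N\geq2$, all real $\alpha$ and all local vertex conditions. It is the direct sum of $d^{N-2}$ copies of each of the $d^2$ models of $\delta$-interacting particles on $[0,\ell]$ with reflection coefficients $\mu_a,\mu'_b$.

For bosons with $\alpha>0$ and all $\Lambda_p\geq0$, the eigenvalues of the summand $(a,b)$ are the numbers $\sum_jk_j^2$, one for each solution $0\leq k_1<\dots<k_N$ of
\begin{equation}\label{eq:star}
e^{2i\ell k_j}\mu_a(k_j)\mu'_b(k_j)\prod_{m\neq j}s(k_j-k_m)s(k_j+k_m)=1,\qquad j=1,\dots,N.
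\end{equation}
Here $k_1=0$ is admitted only if $\mu_a(0)=1$.
\end{theorem}

The same pair $(a,b)$ must serve for every $j$. This information is lost if the determinants of the $I-Z_j$ are set to zero separately, as in \cite{BG17a,BG17b}.

\section{Exactly solvable quantum graphs with $\tilde\delta$-interactions}\label{sec:general}

Let $\Gamma$ be any simple graph, and let $\alpha\neq0$. The derivation in \cite{BG17a} verifies \eqref{eq:C3} where both particles approach the same vertex. By Lemma \ref{lem:obstruction} it must hold at every pair of points.

\subsection{The reflection equation}

Call directions $a\in E_p$ and $b\in E_q$ \emph{linked} if a segment of $\Sigma$ leaves $(p,q)$ along $(a,b)$. For $p\neq q$, such a segment lies on two distinct edges with a common vertex $o$. If one of the points is a vertex, both directions point to $o$. As $\Gamma$ is simple, each direction has at most one partner. In the notation of Section \ref{sec:local},
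\[
Y(u)=s(u)c+(I-c)T,
\]
where $c$ projects onto the linked pairs and $T$ interchanges the two directions. Equation \eqref{eq:C3} splits over pairs of junctions. We claim that it holds for all $p,q$ exactly under the following condition.

\begin{quote}
(L) Whenever two directions at distinct points are linked, either both their junctions have one element, or both are transparent and the remaining two directions are linked as well.
\end{quote}

Assume (L). There are three cases to check.
\begin{enumerate}
\item No pair is linked. Then $Y=T$, and both sides of \eqref{eq:C3} equal $S(u)\otimes S(v)$.
\item All pairs are linked, which includes the case that $p=q$ is a vertex. Then $Y$ is scalar, and \eqref{eq:C3} holds because the values of $S$ commute.
\item Two transparent junctions are matched by two links, which includes the case that $p=q$ is an interior point. Then $K$ is constant and $KcK=I-c$, so
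\[
KY(u)K=s(u)(I-c)+c\,(S\otimes S)T.
\]
This matrix and $Y(v)$ both commute with $c$. On each eigenspace of $c$ one of them is scalar. They therefore commute, which is \eqref{eq:C3}.
\end{enumerate}
For fermions $-Y$ has the same form with $s=1$, so the three cases apply to them as well.

Conversely, assume \eqref{eq:C3} for junctions $J$ at $p$ and $J'$ at $q\neq p$. On two copies of $\C^J\otimes\C^{J'}$ we have
\[
K=\begin{pmatrix}S_p\otimes I&0\\0&I\otimes S_q\end{pmatrix},\qquad
Y=\begin{pmatrix}s\,c&I-c\\I-c&s\,c\end{pmatrix}.
\]
For $a\in J$ let $c_a$ project onto the partner of $a$ in $J'$, or be zero if there is none. The upper left block of \eqref{eq:C3} says that $S_p(u)\otimes I$ commutes with $\bigoplus_{a\in J}X_a$, where
\[
X_a=\sigma\,S_p(v)_{aa}\,c_a+(I-c_a)S_q(v)(I-c_a),\qquad\sigma=s(u+v)s(v-u).
\]
Since $J$ is a junction, all the $X_a$ are equal.

Let $a$ be linked to $b$, and suppose that $J$ contains some $a'\neq a$. The $(b,b)$ entries of $X_a$ and $X_{a'}$ give $\sigma S_p(v)_{aa}=S_q(v)_{bb}$. As $\sigma$ depends on $u$, both sides vanish. By unitarity $(S_q)_{b'b}\not\equiv0$ for some $b'\neq b$. The $(b',b)$ entry of $X_a$ is zero, while that of $X_{a'}$ is $S_q(v)_{b'b}$ unless $a'$ is linked to $b'$. So every $a'\neq a$ is linked to $b'$, and $J=\{a,a'\}$. By symmetry $J'=\{b,b'\}$. Repeating the first step for the link $(a',b')$ shows that both junctions are transparent. The case $|J'|\geq2$ is symmetric, and the claim is proved.

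\subsection{Classification}

Assume (L), and let $m=op$ and $n=oo'$ be edges with $l_m<l_n$. Their segment ends at $(p,q)$, with $q$ interior to $n$. By (L), some direction at $p$ is linked to the direction at $q$ that points to $o'$. Hence there is an edge $m'=po'$ with $l_{m'}=l_n-l_m$. If $l_m\neq l_{m'}$, the same reasoning applied to $m,m'$ would give $l_n=|l_m-l_{m'}|$, which is false. Thus
\begin{equation}\label{eq:triangle}
\text{adjacent edges of unequal length lie in a triangle with sides }l,\,l,\,2l.
\end{equation}

In particular the lengths are commensurate. Choose $\ell$ with all $l_m\in2\ell\Z$, and use the height representation for $N=2$. Relation \eqref{eq:C1} is clear. The two relations \eqref{eq:C3} are direct sums of the local relations just verified. So the model is solvable by Theorem \ref{thm:complete}.

Suppose in addition that all vertices are irreducible. In the triangle above, $m$ and $m'$ are linked at $(o,o')$, whereas $n$ has no partner there. This contradicts (L), so $\Gamma$ is equilateral. Any two distinct neighbours $p,q$ of a vertex $o$ then have linked directions. By (L) they are either both of degree one, or both transparent of degree two with a second common neighbour $o'$. In the second case (L) applies to $o,o'$ as well, and $\Gamma$ is a four-cycle with transparent vertices. If the second case never occurs, $\Gamma$ is a star. Both kinds of equilateral graph do satisfy (L).

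Finally let $N\geq3$, with arbitrary vertex conditions, and assume solvability. Then (L) holds by Lemma \ref{lem:obstruction}. If $\Gamma$ is a star, it is equilateral by \eqref{eq:triangle}. Otherwise there is an edge $n=oo'$ with further edges $m$ at $o$ and $m'$ at $o'$, both at least as long as $n$. If $\Gamma$ is equilateral, take any edge with no endpoint of degree one; if not, take a short side of a triangle \eqref{eq:triangle}.

Let $p\in m$ and $q\in n$ be at distance $t$ from $o$, and let $r\in m'$ be at distance $l_n-t$ from $o'$. Then $(p,q)$ and $(q,r)$ lie in $\Sigma$ for $0<t<l_n$. But $(p,r)\in\Sigma$ would require $l_m-t=l_{m'}-l_n+t$, which fails for generic $t$. In the three-particle local representation, $Y_i$ therefore interchanges adjacent letters $p,r$ and multiplies by $s$ in the other cases. The left side of \eqref{eq:C2} maps the ordering $prq$ to a non-zero multiple of $prq$. The right side maps it to a multiple of $rpq$. This contradicts Lemma \ref{lem:obstruction}. With Theorem \ref{thm:star}, we arrive at the classification.

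\begin{theorem}\label{thm:class}
Consider $N$ bosons or $N$ distinguishable particles with $\tilde\delta$-interactions of strength $\alpha\neq0$ on a compact connected simple graph, with arbitrary local self-adjoint vertex conditions.
\begin{enumerate}
\item For $N\geq3$ the model is solvable if and only if $\Gamma$ is an equilateral star.
\item For $N=2$ it is solvable if and only if (L) holds. If all vertices are irreducible, this means that $\Gamma$ is an equilateral star, or an equilateral four-cycle with transparent vertices.
\end{enumerate}
In the solvable cases the spectrum is described by Theorems \ref{thm:complete} and \ref{thm:secular}. In all other cases the closed span of the Bethe eigenfunctions has infinite codimension.
\end{theorem}

\subsection{Comparison with specific results}

We now show that \cite[Theorem 5.1]{BG17a} also fails as a statement about eigenvalues. In the notation used there, it gives the non-zero eigenvalues as $k_1^2+k_2^2$ with $Z(k_1,k_2)=Z(k_2,k_1)=0$, where
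\[
Z(k_1,k_2)=\det\bigl[I-E(k_2)Y(k_2-k_1)(I_2\otimes S_v(k_2)\otimes I)Y(k_1+k_2)\bigr].
\]
Take a path with two edges of lengths $1$ and $L>1$, and Dirichlet conditions at all vertices, so that $S_v=-I$. Their matrix $Y$ splits according to the even and odd vectors of its first factor $\C^2$. The odd block is a constant involution for every $\alpha$, and so is the even block for $\alpha=0$. Hence $Z(k_1,k_2)$ contains the factor $(1-e^{2ik_2})(1-e^{2iLk_2})$, and for $\alpha=0$ it is a power of this factor.

\paragraph{A missing eigenvalue.}
For $\alpha=0$ and $L=2$ the predicted values are $\frac{\pi^2}4(a^2+b^2)$ with integers $a,b$. The fermionic part of the Hamiltonian contains the Dirichlet Laplacian on the trapezium $\{0<x<1,\ x<y<2\}$. This domain lies strictly between a unit square and a $1\times2$ rectangle. Its lowest eigenvalue is therefore strictly between $5\pi^2/4$ and $8\pi^2/4$. Neither $6$ nor $7$ is a sum of two squares, so this eigenvalue is not predicted.

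\paragraph{A spurious eigenvalue.}
Fix any $\alpha>0$. The pair $k=(\pi,\pi/L)$ predicts the eigenvalue $\pi^2(1+L^{-2})$. Let $\lambda(L)$ be the lowest eigenvalue on the triangle $\{0<x<y<L\}$, with Dirichlet conditions on the legs and $\partial_\nu\psi=\alpha\psi$ on the hypotenuse. Each piece of the cut configuration space embeds in this triangle with its cut on the hypotenuse. Extension by zero shows that the spectrum is bounded below by $\lambda(L)$. Scaling gives $\lambda(L)\geq L^{-2}\lambda(1)$, and $\lambda(1)>2\pi^2$ because $\alpha>0$. For $L$ close to $1$ the predicted value thus lies below the spectrum.

\paragraph{The tetrahedron.}
Consider two bosons on a tetrahedron with standard conditions, rationally independent lengths and $\alpha\neq0$. Then there is no Bethe eigenfunction at all. To see this, let $m=op$ and $n$ be edges at $o$ with $l_m<l_n$, and let their segment end at $(p,q)$. The rectangles $m'\times n$, for the other edges $m'$ at $p$, are uncut near this point. The vertex conditions at $p$ therefore give the two exponential polynomials on $m\times n$ the same Cauchy data, so they coincide. The Robin conditions on the two sides of the cut then force zero Cauchy data there. Hence the function vanishes on $m\times n$ for all distinct adjacent edges $m,n$. The vertex conditions now give zero Cauchy data on the remaining rectangles.

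\section{Exactly solvable contact potentials}\label{sec:pot}

We finally look for interactions that are solvable on more graphs. Loops and multiple edges are allowed in this section. Given a height function $h$, put
\begin{equation}\label{eq:Wh}
W_h(x,y)=2\alpha\,\delta\bigl(h(x)-h(y)\bigr).
\end{equation}
This potential contains the ordinary contact interaction on each edge. Unlike the $\tilde\delta$-model, it gives the free Hamiltonian at $\alpha=0$. On a two-edge star it is the interaction $2\alpha(\delta(x-y)+\delta(x+y))$ familiar from \cite{Gau71,CC07}.

Suppose that the vertex scattering matrices are independent of $k$. The involutions $\theta_i=\tau_iT_i$ represent $S_N$, so \eqref{eq:C2} is Yang's identity, and \eqref{eq:C1} is clear. Since $K=S\otimes I$ is a constant involution, $K\theta K=(S\otimes S)\theta$ commutes with $\theta$. Hence $KY(u)K$ commutes with $Y(v)$, which is \eqref{eq:C3}. By Theorem \ref{thm:complete}, $W_h$ is solvable.

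\subsection{Commensurability}

For the converse, let the vertex conditions be standard. We suppress vertices of degree two and exclude the circle, so all entries of every vertex scattering matrix are non-zero. Let $W\neq0$ be a contact potential that is solvable for $N\geq2$ bosons.

At a pair $(p,q)$, let $L$ be the diagonal matrix whose entry $L_{ab}$ is the strength of the segment leaving along $(a,b)$. Then
\[
Y(u)=(uT-iL)(u+iL)^{-1}=T-iu^{-1}L(I+T)+O(u^{-2}).
\]
By Lemma \ref{lem:obstruction}, $KY(u)K$ commutes with $Y(v)$. Let $u\to\infty$ and take the coefficient of $v^{-1}$. This shows that $S\otimes S$ commutes with $L$ on symmetric tensors. It follows that
\begin{equation}\label{eq:propagate}
L_{ab}=L_{a'b'}\qquad\text{whenever }(S_p)_{aa'}(S_q)_{bb'}\neq0.
\end{equation}
This is immediate if $p\neq q$, or if $p=q$ is an interior point. If $p=q$ is a vertex, then $(S\otimes S)(a\otimes a)$ is an eigenvector of $L$ with no vanishing component, so $L$ is scalar.

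By a \emph{path} we mean a unit-speed map $\gamma:\R\to\Gamma$ which turns back only at vertices, where it may continue in any direction. By \eqref{eq:propagate}, the strength of $W$ along $t\mapsto(\gamma(t),\gamma'(t))$ is a constant $\alpha(\gamma,\gamma')$ for any two paths. Choose a pair with non-zero strength. Given edges $m$ and $n$, continue the paths so that eventually $\gamma$ bounces back and forth on $m$ and $\gamma'$ on $n$. If $l_m/l_n$ were irrational, the trajectory would be dense in $m\times n$. But it lies in finitely many segments. So the edge lengths are commensurate.

\subsection{Three or more particles}

Let $N\geq3$. Take three paths at a generic time, and denote their positions by $a,b,c$. Let $A,B,C$ be the strengths for the pairs $ab$, $bc$, $ac$. Write $\rho_A(u)=-iA/(u+iA)$, $t_A=1+\rho_A$ and $s_A=t_A+\rho_A$. Lemma \ref{lem:obstruction} requires \eqref{eq:C2} in the three-particle local representation.

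If the three points are distinct, the matrix element from $abc$ to $bac$ gives
\[
\rho_A(u)\rho_C(u+v)t_A(v)+t_A(u)\rho_B(u+v)\rho_A(v)=\rho_C(v)t_A(u+v)\rho_B(u).
\]
To leading order for large $u,v$ this is $ACv+ABu=BC(u+v)$. So $B,C\neq0$ implies $A=B=C$. If the first two paths coincide locally and differ from the third, the matrix element from $aac$ to itself gives
\[
s_A(u)\rho_B(u+v)s_A(v)=\rho_B(v)s_A(u+v)\rho_B(u)+t_B(v)\rho_B(u+v)t_B(u).
\]
At second order this is $B(A-B)=0$.

The strength $\alpha(\gamma,\gamma)$ is the same for all $\gamma$, since any two pieces of path can be joined. By the second identity, every non-zero strength equals this common value $\alpha$, and $\alpha\neq0$. By the first, the relation $\gamma\sim\gamma'$ defined by $\alpha(\gamma,\gamma')\neq0$ is transitive. It is therefore an equivalence relation, invariant under simultaneous time shifts and time reversal. Paths that agree on an interval are equivalent.

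Fix a path $\gamma_0$ bouncing on one edge, with $\gamma_0(-t)=\gamma_0(t)$. The shifts $\vartheta$ with $\gamma_0\sim\gamma_0(\cdot+\vartheta)$ form a group which contains the period of $\gamma_0$. It is discrete, because $\Sigma$ consists of finitely many segments, so it equals $2\ell\Z$ for some $\ell>0$. Any path $\gamma$ can be modified at large times so as to follow a shift of $\gamma_0$. Hence $\gamma\sim\gamma_0(\cdot+\vartheta(\gamma))$ for a unique $\vartheta(\gamma)\in\R/2\ell\Z$.

Shifting $\gamma$ by $t$ adds $t$ to $\vartheta(\gamma)$, and reversing $\gamma$ changes its sign. Two paths that are at the same vertex at time zero can be spliced there, so they are equivalent. In particular $\vartheta=-\vartheta$ for such paths. It follows that
\[
h(\gamma(0))=\dist(\vartheta(\gamma),2\ell\Z)
\]
is a well-defined height function. Moreover $\gamma\sim\gamma'$ exactly when $h\circ\gamma=h\circ\gamma'$, which says that $W=W_h$. We collect the results of this section.

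\begin{theorem}\label{thm:pot}
\leavevmode
\begin{enumerate}
\item Let $\Gamma$ have commensurate edge lengths and $k$-independent vertex scattering matrices. For every height function $h$, every real $\alpha$ and every $N\geq2$, the potential \eqref{eq:Wh} is solvable for bosons, fermions and distinguishable particles. For $\alpha\geq0$ its whole spectrum, with multiplicities, is given by \eqref{eq:secular}.
\item Let $\Gamma$ have standard conditions and no vertices of degree two, and consider $N\geq2$ bosons or distinguishable particles. A non-zero solvable contact potential exists if and only if the edge lengths are commensurate. For $N\geq3$ the solvable contact potentials are exactly the potentials \eqref{eq:Wh}.
\end{enumerate}
\end{theorem}

In particular, the ordinary $\delta$-interaction of \cite{BK13} with non-zero strength is not solvable on any standard graph with a vertex of degree at least three, because $L$ is not scalar there.

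\end{document}
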